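\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\link}{link}

\title{Shelling external activity complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

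\begin{abstract}
Berget and Fink attached a simplicial complex to every pair of matroids, proved that it is Cohen--Macaulay, and conjectured that it is shellable. We prove this conjecture. More generally, we shell a complex attached to a generic valuated matroid whose ground set is divided into blocks. Its facets are indexed by the bases of a polymatroid, and the proof rests on the cone decomposition of Bernardi, K\'alm\'an and Postnikov. As a consequence, the top coefficient $\omega(M)$ of Speyer's $g$-polynomial is the cardinality of an explicit set of bases.
\end{abstract}

\maketitle

\section{Introduction}

The external activity complex of a matroid was introduced by Ardila and Boocher~\cite{AB} in their study of the closure of a linear space in a product of projective lines. Berget and Fink~\cite{BF} extended it to a complex $\Delta_w(M_1,M_2)$, which depends on two matroids with the same ground set and on a generic weight $w$. This complex is the central object of their work on Speyer's $f$-vector conjecture for tropical linear spaces~\cite{Sp1}. They prove that it is Cohen--Macaulay, and deduce that the top coefficient $\omega(M)$ of Speyer's polynomial $g_M(t)$ \cite{Sp2,FSS} is non-negative for every matroid $M$. They also conjecture that the complex is shellable \cite[Section~1.3]{BF}.

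We prove the conjecture, and use the shelling to find a set counted by $\omega(M)$.

Shellability was known for the complex of Ardila and Boocher, that is, for $M_2=U_{1,n}$, by work of Ardila, Castillo and Samper~\cite{ACS}. Berget and Morales~\cite{BM} treated an augmented version of that case. The Cohen--Macaulay property is known in greater generality: see Brion~\cite{Bri} for degenerations of multiplicity-free varieties, and Eur, Fink and Larson~\cite{EFL} for a combinatorial counterpart. To our knowledge, none of these results gives a shelling for a general pair of matroids, even a realizable one.

\smallskip

\noindent\textbf{A shelling indexed by a polymatroid.}
Consider a weighted (or valuated) matroid whose ground set is divided into $n$ blocks. The \emph{type} of a basis records how many elements it has in each block. The types form a polymatroid $P\subset\Z^n$, and for generic weights each type has a unique optimal basis. From these bases we assemble a simplicial complex, with one facet for each point of the trimmed polymatroid
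$$P^-=\{\,\ba\in\Z^n\mid \ba+\e_i\in P\text{ for all }i\,\}.$$
Theorem~\ref{thm:main} states that this complex is shellable, and that the restriction set of a facet has one vertex for each internally passive index of the corresponding point of $P^-$. The complex of Berget and Fink comes from the matroid $M_1\oplus M_2$ with blocks of size two (Theorem~\ref{thm:BF}).

The main tool is an idea of Bernardi, K\'alm\'an and Postnikov~\cite{BKP}: the activities of a polymatroid cut its lower shadow into disjoint cones, one for each basis. We use these cones to bound the number of faces from below. It then suffices to find, for each passive index, one adjacent facet which comes earlier, because this gives a matching upper bound. Certifying an order by a count of faces is a device we borrow from Kalai~\cite{Kalai}. The remaining difficulty is to find the order, since the lexicographic one fails. Ours is defined by metrics which come from second differences of the optimal weight.

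\smallskip

\noindent\textbf{A set counted by $\omega(M)$.}
Berget and Fink express $\omega(M)$ as a sum of Betti numbers of links in $\Delta_w(M,M)$. The shelling makes these links wedges of spheres and lists the spheres. The outcome (Theorem~\ref{thm:omega}) involves an auxiliary matroid $D(M,M)$, each circuit of which is colored with two colors by the weight $w$. Take a basis of $D(M,M)$ with no internally active element, and give each element the color it has in the first fundamental circuit containing it. If $M$ is connected of rank $r$ and $D(M,M)$ has rank $2r-1$, then $\omega(M)$ counts the bases for which the second color is used exactly $r$ times.

\medskip

\noindent\textbf{Outline of the paper.}
Sections~\ref{sec:polymatroids} and~\ref{sec:BF} contain background. In Section~\ref{sec:complex} we define our complex and state the shelling theorem. In Section~\ref{sec:metrics} we introduce the metrics, in Section~\ref{sec:order} we construct the order, and in Section~\ref{sec:proof} we finish the proof using the cone decomposition. Section~\ref{sec:comparison} settles the conjecture of Berget and Fink, and Section~\ref{sec:omega} gives the formula for $\omega(M)$. Section~\ref{sec:conclusion} lists some questions.

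\medskip

\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\e_1,\dots,\e_n$ for the standard basis of $\Z^n$. The \emph{level} of a vector is the sum of its coordinates. The indicator vector of a set $S$ is $\one_S$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$.

\section{Background: polymatroids and their cones}\label{sec:polymatroids}

\subsection{M-concave functions}
Let $h\colon\Z^n\to\R\cup\{-\infty\}$ be a function whose \emph{support} $P=\{\,\p\mid h(\p)>-\infty\,\}$ is finite and non-empty. It is \emph{M-concave} if, for all $\p,\q\in P$ and all $i$ with $p_i>q_i$, there is an index $k$ with $p_k<q_k$ such that
\begin{equation}\label{eq:exchange}
h(\p)+h(\q)\le h(\p-\e_i+\e_k)+h(\q+\e_i-\e_k).
\end{equation}
The supports of M-concave functions are the \emph{polymatroids}, in the sense of~\cite{BKP}. Equivalently, a polymatroid is the set of $\p\in\Z^n$ of level $f([n])$ with $\sum_{i\in I}p_i\le f(I)$ for all $I\subseteq[n]$, where $f$ is an integer submodular function with $f(\varnothing)=0$. This \emph{rank function} is recovered as $f(I)=\max_{\p\in P}\sum_{i\in I}p_i$. We use two standard operations.

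\begin{proposition}[{\cite[Section~6.4]{Mur}}]\label{prop:aggregation}
Let $h$ be M-concave on $\Z^m$. Given a partition of $[m]$ into $n$ parts, let $\pi\colon\Z^m\to\Z^n$ add up the coordinates in each part. Then $\p\mapsto\max\{\,h(\q)\mid\pi(\q)=\p\,\}$ is M-concave on $\Z^n$.
\end{proposition}

The second operation is the trimming of~\cite{Pos}. If $P$ has rank function $f$, then $P^-=\{\,\ba\mid\ba+\e_i\in P\text{ for all }i\in[n]\,\}$ consists of the integer solutions of
\begin{equation}\label{eq:trimmed}
\sum_{i\in I}a_i\le f(I)-1\quad\text{for all }\varnothing\ne I\subseteq[n],\quad\text{with equality for }I=[n].
\end{equation}
If $P^-$ is non-empty, it is a polymatroid. Its rank function is the Dilworth truncation of $f-1$; see \cite[Chapter~48]{Sch}.

\subsection{Activities and cones}
Let $Q\subset\Z^n$ be a polymatroid and let $\ba\in Q$. Following~\cite{Kal}, an index $b\in[n]$ is \emph{internally passive} for $\ba$ if $\ba-\e_b+\e_j\in Q$ for some $j<b$, and \emph{internally active} otherwise. We will drop the word ``internally,'' and write $\Int(\ba)$ for the set of active indices. When $Q$ is a matroid, the passive indices are the internally passive elements of the basis in the classical sense. The \emph{interior polynomial} of $Q$ is $\sum_{\ba\in Q}t^{\,n-|\Int(\ba)|}$.

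\begin{theorem}[{\cite[Theorem~9.3 and Lemma~12.1]{BKP}}]\label{thm:cones}
The cones
$$\ba+\sum_{i\in\Int(\ba)}\Z_{\le0}\,\e_i,\qquad \ba\in Q,$$
are pairwise disjoint, and their union is the lower shadow $Q+\Z_{\le0}^n$.
\end{theorem}

\section{Background: external activity complexes}\label{sec:BF}

\subsection{Shellings}
An ordering $F_1,\dots,F_m$ of the facets of a pure simplicial complex is a \emph{shelling} if, for each $s$, the subsets of $F_s$ which lie in no earlier facet form an interval $[R_s,F_s]=\{\,\sigma\mid R_s\subseteq\sigma\subseteq F_s\,\}$. The $R_s$ are the \emph{restriction sets}, and the $h$-polynomial of the complex is $\sum_s t^{|R_s|}$.

The link of a face $\sigma$ inherits a shelling, with restriction sets $R_s\setminus\sigma$ for $F_s\supseteq\sigma$. It is therefore homotopy equivalent to a wedge of spheres of its own dimension, with one sphere for each $s$ such that $\sigma\cup R_s=F_s$; see~\cite{Bjo}.

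\subsection{The complex of a pair of matroids}
Let $M_1,M_2$ be matroids on $[n]$ with no common loop, and let $f=\rk_{M_1}+\rk_{M_2}$. The \emph{diagonal Dilworth truncation} $D=D(M_1,M_2)$ is the matroid on $[n]$ whose circuits are the minimal non-empty sets $C$ with $f(C)=|C|$. Thus a set is independent in $D$ when all its non-empty subsets $I$ satisfy $|I|\le f(I)-1$.

Take two vertices $x_e,y_e$ for each $e\in[n]$. For $I\subseteq[n]$ put $x_I=\{\,x_e\mid e\in I\,\}$, $y_I=\{\,y_e\mid e\in I\,\}$ and $X_I=x_I\cup y_I$. A \emph{coloring} of a circuit $C$ of $D$ is a set $x_{I_1}\cup y_{I_2}$, where $C=I_1\sqcup I_2$ and $I_s$ is independent in $M_s$ for $s=1,2$. Colorings exist by the matroid union theorem. Since $f(C)=|C|$, each $I_s$ is a basis of $M_s|_C$.

Let $w\colon X_{[n]}\to\R$ be such that every circuit $C$ has a unique coloring $S_C$ of minimum total weight.

\begin{definition}\label{def:BF}
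The \emph{external activity complex} $\Delta_w(M_1,M_2)$ consists of the subsets of $X_{[n]}$ which contain none of the sets $X_C\setminus S_C$, for $C$ a circuit of $D$.
\end{definition}

In the terminology of~\cite{BF}, the set $X_C\setminus S_C=x_{I_2}\cup y_{I_1}$ comes from the $w$-initial decomposition of $C$. Berget and Fink define the complex by its facets, and prove that its minimal non-faces are the ones above; see \cite[Sections~1.2 and~1.3]{BF}.

\section{Optimal basis complexes}\label{sec:complex}

In Sections~\ref{sec:complex}--\ref{sec:proof} we fix $n\ge2$ and a finite set $X=X_1\sqcup\dots\sqcup X_n$. The \emph{type} of $S\subseteq X$ is the vector $(|S\cap X_1|,\dots,|S\cap X_n|)$.

We also fix a \emph{valuated matroid} $\nu$ on $X$~\cite{DW}, that is, an M-concave function supported in $\{0,1\}^X$. We regard $\nu$ as a function on subsets of $X$, and call the sets in its support \emph{bases}. An example is the total weight of the bases of a matroid with weighted elements. By Proposition~\ref{prop:aggregation}, the function
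$$h(\p)=\max\{\,\nu(S)\mid S\text{ has type }\p\,\}$$
is M-concave on $\Z^n$. Let $P$ be its support. We assume that $P^-$ is non-empty, and that $\nu$ is \emph{generic}: for every $\p\in P$ the maximum is attained by a unique basis $S(\p)$. We write $S_i(\p)=S(\p)\cap X_i$. Since $n\ge2$, the points of $P^-$ have non-negative coordinates.

\begin{definition}
For $\ba\in P^-$, let
$$F_i(\ba)=S_i(\ba+\e_i)\quad\text{and}\quad F(\ba)=F_1(\ba)\cup\dots\cup F_n(\ba).$$
The \emph{optimal basis complex} $\Sigma_\nu$ is the simplicial complex with facets $F(\ba)$, $\ba\in P^-$.
\end{definition}

The facet $F(\ba)$ has type $\ba+(1,\dots,1)$. Hence the facets are distinct and $\Sigma_\nu$ is pure.

We will compare $\Sigma_\nu$ with a simpler complex. Label the elements of each block by $0,1,2,\dots$, and let $G(\ba)$ consist of the elements labeled $0,\dots,a_i$ in each block $X_i$. Let $\Gamma$ be the complex with facets $G(\ba)$, $\ba\in P^-$. From now on, activities are taken in $P^-$.

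\begin{theorem}\label{thm:main}
The complex $\Sigma_\nu$ is shellable. More precisely:
\begin{enumerate}
\item Let $b$ be passive for $\ba\in P^-$, and let $j$ be the smallest index such that $\ba-\e_b+\e_j\in P^-$. Then $F_b(\ba)\setminus F_b(\ba-\e_b+\e_j)$ has a single element $r_b(\ba)$.
\item There is a shelling of $\Sigma_\nu$ in which the restriction set of $F(\ba)$ is
$$R(\ba)=\{\,r_b(\ba)\mid b\notin\Int(\ba)\,\}.$$
In particular, the $h$-polynomial of $\Sigma_\nu$ is the interior polynomial of $P^-$.
\item The complexes $\Sigma_\nu$ and $\Gamma$ have the same number of faces of each type.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections.

\begin{example}\label{ex:line}
Let $X_i=\{x_i,y_i\}$ for $i\in[3]$. Let the bases be the pairs $\{x_i,y_k\}$, with $\nu(\{x_i,y_k\})=-w_i$ and $(w_1,w_2,w_3)=(0,2,1)$. Then $P^-=\{\e_1,\e_2,\e_3\}$ and
\begin{gather*}
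F(\e_1)=\{x_1,y_1,y_2,y_3\},\qquad F(\e_2)=\{x_1,x_2,y_2,x_3\},\\
F(\e_3)=\{x_1,y_2,x_3,y_3\}.
\end{gather*}
The lexicographic order is not a shelling, because $F(\e_1)$ and $F(\e_2)$ share only two vertices. The order $F(\e_1),F(\e_3),F(\e_2)$ is a shelling, with the predicted restriction sets $\varnothing,\{x_3\},\{x_2\}$.
\end{example}

\begin{example}
Let $X$ be the edge set of a connected bipartite graph on $V\sqcup[n]$, with generic weights, and let $X_i$ be the set of edges at $i$. Let the bases be the sets having exactly one edge at each vertex of $V$. Then $P^-$ is the set of hypertrees, and the facets of $\Sigma_\nu$ are the spanning trees of a regular triangulation of the root polytope \cite[Section~12]{Pos}. Indeed, $S(\ba+\e_i)$ is obtained from the tree with hypertree $\ba$ by choosing at each vertex of $V$ the edge leading toward $i$. In this case the statement about the $h$-polynomial is a theorem of K\'alm\'an and Postnikov~\cite{KP}.
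\end{example}

\section{Metrics and adjacent facets}\label{sec:metrics}

We begin with a form of the exchange inequality which keeps track of one block.

\begin{lemma}\label{lem:block}
Let $\p,\q\in P$ and $x\in S_l(\p)\setminus S_l(\q)$. Then there are an index $k\ne l$ with $p_k<q_k$, and bases $T,T'$ of types $\p-\e_l+\e_k$ and $\q+\e_l-\e_k$, such that
$$x\in T'\setminus T\quad\text{and}\quad\nu(T)+\nu(T')\ge h(\p)+h(\q).$$
\end{lemma}

\begin{proof}
Refine the partition of $X$ by splitting $X_l$ into singletons. By Proposition~\ref{prop:aggregation}, the maximum of $\nu$ over the sets of a given refined type is M-concave. Apply~\eqref{eq:exchange} to the refined types of $S(\p)$ and $S(\q)$ at the coordinate $x$. This gives bases $T\not\ni x$ and $T'\ni x$ with $\nu(T)+\nu(T')\ge h(\p)+h(\q)$.

If the second coordinate in the exchange were an element of $X_l$, then $T$ and $T'$ would have types $\p$ and $\q$. Both would be optimal, which is impossible since $T\ne S(\p)$. So the second coordinate is a block $k\ne l$.
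\end{proof}

\begin{lemma}\label{lem:local}
Let $\z\in\Z^n$. Write $[ik]=h(\z+\e_i+\e_k)$ and, when this is finite, $S_l(ik)=S_l(\z+\e_i+\e_k)$. The following hold for all indices, distinct or not.
\begin{itemize}
\item[(a)] $[ij]+[kl]\le\max\{[ik]+[jl],\,[il]+[jk]\}$.
\item[(b)] $[ik]+[ll]\le[il]+[kl]$.
\item[(c)] If $i,k\ne l$, both $[il]$ and $[kl]$ are finite, and $S_l(il)\ne S_l(kl)$, then equality holds in \textup{(b)}.
\item[(d)] If $[il]$ and $[ll]$ are finite, then $S_l(il)\subseteq S_l(ll)$.
\item[(e)] If $i\ne l$ and $[ii]$ and $[ll]$ are finite, then $[ii]+[ll]<2[il]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\{i,j\}$ meets $\{k,l\}$, the left side of (a) is one of the two terms on the right. Otherwise (a) is an instance of~\eqref{eq:exchange}. Part (b) is a special case of (a).

The other parts follow from Lemma~\ref{lem:block}. In (c) the two sets have the same size, so there is $x\in S_l(il)\setminus S_l(kl)$. The lemma can only return the index $k$, which gives $[ik]+[ll]\ge[il]+[kl]$. In (d), an element of $S_l(il)\setminus S_l(ll)$ would leave no index for the lemma to return. In (e) we take $x\in S_l(ll)\setminus S_l(ii)$, and obtain two distinct bases of type $\z+\e_i+\e_l$ of total value at least $[ii]+[ll]$. At most one of them is optimal.
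\end{proof}

For $\z\in\Z^n$, let $N(\z)=\{\,i\in[n]\mid\z+\e_i\in P^-\,\}$. Suppose that this set contains an index $i$, so that $[ik]$ is finite for every $k$. If $[ll]$ is finite, then (b) shows that $[kl]$ is finite for every $k$. Hence
\begin{equation}\label{eq:N}
l\in N(\z)\iff[ll]>-\infty.
\end{equation}

\begin{definition}
For $i,k\in N(\z)$, let $d_\z(i,k)=2[ik]-[ii]-[kk]$. We say that $l\in N(\z)$ is \emph{between} $i$ and $k$ if $d_\z(i,l)+d_\z(l,k)=d_\z(i,k)$.
\end{definition}

We have
$$d_\z(i,l)+d_\z(l,k)-d_\z(i,k)=2\big([il]+[kl]-[ik]-[ll]\big).$$
So $d_\z$ is a metric by (b) and (e), and $l$ is between $i$ and $k$ exactly when equality holds in (b). In Example~\ref{ex:line}, with $\z=0$, the distance from $i$ to $k$ is $|w_i-w_k|$. The connection between M-concave functions and tree metrics is classical; see~\cite{HM}.

\begin{lemma}\label{lem:neighbor}
Let $b\ne j$ be in $N(\z)$, and let $\ba=\z+\e_b$. Then $F_b(\ba)\setminus F_b(\z+\e_j)$ has a single element $r$. Moreover, there is $k\in N(\z)-b$ between $b$ and $j$ such that
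$$F(\ba)\setminus F(\z+\e_k)=\{r\}.$$
\end{lemma}

\begin{proof}
Note that $F_l(\z+\e_i)=S_l(il)$ for $i\in N(\z)$. The first claim follows from Lemma~\ref{lem:local}(d) by comparing sizes.

Among the indices in $N(\z)-b$ which are between $b$ and $j$ (such as $j$), let $k$ be closest to $b$. We compare $F(\ba)$ and $F(\z+\e_k)$ block by block.

Suppose that they differ in a block $l\ne b,k$. By Lemma~\ref{lem:local}(c) and~\eqref{eq:N}, the index $l$ is in $N(\z)$ and lies between $b$ and $k$. Then $l$ is between $b$ and $j$ by the triangle inequality, and it is closer to $b$ than $k$ is. This is a contradiction.

In the block $k$, we have $F_k(\ba)\subseteq F_k(\z+\e_k)$ by Lemma~\ref{lem:local}(d).

In the block $b$, we have $F_b(\z+\e_k)=F_b(\z+\e_j)$. Otherwise Lemma~\ref{lem:local}(c) would put $b$ between $k$ and $j$, whereas $d_\z(k,j)<d_\z(b,j)$.
\end{proof}

\section{An order on the trimmed polymatroid}\label{sec:order}

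Lemma~\ref{lem:neighbor} provides an adjacent facet for each passive index. In this section we order $P^-$ so that these facets always come earlier.

We first perturb $\nu$. Choose small real numbers $\epsilon_x$, $x\in X$, which are linearly independent over $\Q$ modulo the $\Q$-span of the finite values of $\nu$, and add $\sum_{x\in S}\epsilon_x$ to each $\nu(S)$. The result is a valuated matroid with the same optimal bases. We may therefore assume that, for all integers $m_S$ indexed by the bases,
\begin{equation}\label{eq:generic}
\sum_S m_S\,\nu(S)=0\quad\Longrightarrow\quad\sum_S m_S\,\one_S=0.
\end{equation}

For $\ba\in P^-$ and $c,j\in[n]$, define
$$\delta_j(\ba,c)=2h(\ba+\e_j)-h(\ba+\e_c)-h(\ba-\e_c+2\e_j).$$
By~\eqref{eq:N}, this is $d_{\ba-\e_c}(c,j)$ if $\ba-\e_c+\e_j\in P^-$, and $+\infty$ otherwise. The next proposition says that a step toward $j$ does not increase the small distances to $j$.

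\begin{proposition}\label{prop:monotone}
Let $b,k\in N(\z)$, and let $\ba=\z+\e_b$ and $\ba'=\z+\e_k$. Let $j\in[n]$ be such that either $j\notin N(\z)$, or $k$ is between $b$ and $j$. If $\delta_j(\ba,c)$ is finite and at most $\delta_j(\ba',k)$, then
$$\delta_j(\ba',c)\le\delta_j(\ba,c).$$
\end{proposition}

\begin{proof}
Write $[stu]=h(\z-\e_c+\e_s+\e_t+\e_u)$, and $S(stu)$ for the corresponding optimal basis. By ``(a) at $s$'' we mean Lemma~\ref{lem:local}(a) for the point $\z-\e_c+\e_s$, and similarly for (b) and (c). The three numbers in the statement are
\begin{align*}
\delta&:=\delta_j(\ba,c)=2[cbj]-[ccb]-[bjj],\\
\delta'&:=\delta_j(\ba',c)=2[ckj]-[cck]-[kjj],\\
\rho&:=\delta_j(\ba',k)=2[ckj]-[ckk]-[cjj].
\end{align*}
The brackets $[cbu]$ and $[cku]$ are finite for all $u$, since $\ba,\ba'\in P^-$. So is $[bjj]$, since $\delta$ is finite. If $j\notin N(\z)$, then $[cjj]=-\infty$. If $j\in N(\z)$, then betweenness reads
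\begin{equation}\label{eq:between}
[cbk]+[ckj]=[cbj]+[ckk].
\end{equation}
We also record the following instance of (b) at $c$:
\begin{equation}\label{eq:triangle}
[ccj]+[ckk]\le[cck]+[ckj].
\end{equation}

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:first}
[ccb]+[ckj]\le[cck]+[cbj].
\end{equation}
By (a) at $c$, it suffices to show $[ccj]+[cbk]\le[cck]+[cbj]$. If $j\in N(\z)$, this is the sum of~\eqref{eq:between} and~\eqref{eq:triangle}. If $j\notin N(\z)$, then (b) at $j$ gives $[bjj]+[ccj]\le[cbj]+[cjj]=-\infty$. Thus $[ccj]=-\infty$, and the inequality holds again.

\smallskip
\noindent\textbf{Step 2.} By (a) at $j$, at least one of the following holds:
\begin{align}
[bjj]+[ckj]&\le[kjj]+[cbj],\label{eq:good}\\
[bjj]+[ckj]&\le[bkj]+[cjj].\label{eq:bad}
\end{align}
The sum of~\eqref{eq:first} and~\eqref{eq:good} is $\delta'\le\delta$. So we may assume~\eqref{eq:bad}. Then $[bkj]$ and $[cjj]$ are finite, hence $j\in N(\z)$. By (b) at $b$,
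$$[bkj]+[ccb]\le[cbk]+[cbj].$$
Adding this to~\eqref{eq:bad} and~\eqref{eq:between} gives
$$[bjj]+[ccb]+2[ckj]\le[cjj]+[ckk]+2[cbj],$$
that is, $\rho\le\delta$. Since $\delta\le\rho$ by hypothesis, we have $\delta=\rho$.

\smallskip
\noindent\textbf{Step 3.} It remains to show that $\delta'\le\rho$ when $\delta=\rho$. If $c=k$ then $\delta'=\rho$, and if $c=j$ then $\delta'=0$. Assume that $c\ne j,k$. By~\eqref{eq:generic}, the equality $\delta=\rho$ implies
$$2\cdot\one_{S(cbj)}-\one_{S(ccb)}-\one_{S(bjj)}=2\cdot\one_{S(ckj)}-\one_{S(ckk)}-\one_{S(cjj)}.$$
The left side has a negative entry in $X_c$, because $S(ccb)$ has one more element in $X_c$ than $S(cbj)$ has. Hence $S_c(ckj)$ differs from $S_c(ckk)$ or from $S_c(cjj)$.

In the first case, (c) at $k$ and (b) at $j$ give
$$[kkj]+[cck]=[ckj]+[ckk]\quad\text{and}\quad[cjj]+[kkj]\le[ckj]+[kjj].$$
Eliminating the finite number $[kkj]$, we get $[ckk]+[cjj]\le[cck]+[kjj]$. In the second case, (c) at $j$ gives
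$$[kjj]+[ccj]=[ckj]+[cjj],$$
and eliminating $[ccj]$ from~\eqref{eq:triangle} yields the same inequality. This inequality is $\delta'\le\rho$.
\end{proof}

Let $\Theta$ be the set of all finite values $\delta_j(\ba,c)$. For $(j,\theta)\in[n]\times\Theta$, put
$$K_{j,\theta}(\ba)=\{\,c\in[n]\mid\delta_j(\ba,c)\le\theta\,\}\quad\text{and}\quad\Phi_{j,\theta}(\ba)=\sum_{c\in K_{j,\theta}(\ba)}a_c.$$
Let $\Phi(\ba)$ be the list of the numbers $\Phi_{j,\theta}(\ba)$, with the pairs $(j,\theta)$ in increasing lexicographic order.

\begin{corollary}\label{cor:order}
Let $b$ be passive for $\ba\in P^-$. Then there is $\ba'\in P^-$ such that $F(\ba)\setminus F(\ba')=\{r_b(\ba)\}$ and $\Phi(\ba')$ is lexicographically larger than $\Phi(\ba)$.
\end{corollary}

\begin{proof}
Let $\z=\ba-\e_b$ and $j=\min N(\z)<b$. Take $k$ from Lemma~\ref{lem:neighbor}, and let $\ba'=\z+\e_k$ and $\rho=\delta_j(\ba',k)=d_\z(k,j)$. Only the claim about $\Phi$ needs proof.

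Consider a pair $(i,\theta)\le(j,\rho)$. If $i<j$, then $i\notin N(\z)$, so $\delta_i(\ba,b)=\delta_i(\ba',k)=+\infty$. If $i=j$, then $\theta\le\rho<d_\z(b,j)=\delta_j(\ba,b)$. In both cases $b\notin K_{i,\theta}(\ba)$, and Proposition~\ref{prop:monotone}, applied with $i$ in place of $j$, gives $K_{i,\theta}(\ba)\subseteq K_{i,\theta}(\ba')$. All coordinates are non-negative, and $a'_c\ge a_c$ for $c\ne b$. Hence $\Phi_{i,\theta}(\ba')\ge\Phi_{i,\theta}(\ba)$.

For $(i,\theta)=(j,\rho)$ this inequality is strict, since $k\in K_{j,\rho}(\ba')$ and $a'_k=a_k+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (1) is contained in Lemma~\ref{lem:neighbor}. For the other parts we bound the number $|\Sigma_\nu|$ of faces from both sides by
$$L=\sum_{\ba\in P^-}2^{\,|F(\ba)|-|R(\ba)|}.$$

\noindent\textbf{Upper bound.} Order $P^-$ by lexicographically decreasing $\Phi$, breaking ties arbitrarily. By Corollary~\ref{cor:order}, a subset of $F(\ba)$ which misses some $r_b(\ba)$ lies in an earlier facet. So the new faces contributed by $F(\ba)$ belong to $[R(\ba),F(\ba)]$. Therefore $|\Sigma_\nu|\le L$, and equality holds only if the new faces fill this interval for every $\ba$.

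\smallskip

\noindent\textbf{Lower bound.} We use combinatorial shifting~\cite{Fra} inside the blocks. Let $u,v$ belong to the same block, where $u$ has the smaller label. Simultaneously replace each face $\sigma$ such that $v\in\sigma$ and $u\notin\sigma$ by $\sigma-v+u$, unless the latter is already a face. The result is a simplicial complex with the same number of faces of each type.

A non-trivial shift lowers the sum of the labels over all faces. Starting from $\Sigma_\nu$, we thus reach a complex which is fixed by all shifts. For each $\ba\in P^-$ it has a face of type $\ba+(1,\dots,1)$, and hence it contains $G(\ba)$. This shows that $|\Sigma_\nu|\ge|\Gamma|$.

Now let $R_0(\ba)\subseteq G(\ba)$ consist of the element labeled $a_i$ in $X_i$, for each passive index $i$. For $\sigma\subseteq X$, let $m_i(\sigma)$ be the largest label in $\sigma\cap X_i$, or $-1$ if this set is empty. If $\sigma\in[R_0(\ba),G(\ba)]$, then $m_i(\sigma)\le a_i$ for all $i$, with equality when $i$ is passive. In other words, $(m_1(\sigma),\dots,m_n(\sigma))$ lies in the cone of $\ba$. By Theorem~\ref{thm:cones} for the polymatroid $P^-$, the intervals $[R_0(\ba),G(\ba)]$ are pairwise disjoint. Their sizes add up to $L$, so $|\Gamma|\ge L$.

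\smallskip

We conclude that $|\Sigma_\nu|=|\Gamma|=L$, which proves (2). It also follows that the intervals $[R(\ba),F(\ba)]$ partition $\Sigma_\nu$, and that the intervals $[R_0(\ba),G(\ba)]$ partition $\Gamma$. Corresponding endpoints have the same types, which proves (3). \qed

\section{External activity complexes vs optimal basis complexes}\label{sec:comparison}

We return to the setting of Section~\ref{sec:BF}. For a basis $B$ of $D$ and $e\notin B$, let $C(e,B)$ be the unique circuit in $B+e$.

\begin{definition}\label{def:signature}
The \emph{signature} $\sigma(B)\subseteq X_{[n]}$ of a basis $B$ of $D$ meets each pair $\{x_e,y_e\}$ as follows.
\begin{itemize}
\item If $e\notin B$, it contains only the vertex which lies in $S_{C(e,B)}$.
\item If $e\in B$ is passive, it contains only the vertex which lies in $S_{C(j,B)}$, where $j\notin B$ is smallest such that $e\in C(j,B)$.
\item If $e\in B$ is active, it contains both vertices.
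\end{itemize}
\end{definition}

A similar composition of signed fundamental circuits appears in the active bijection of Gioan and Las Vergnas~\cite{GL}.

\begin{theorem}\label{thm:BF}
For all $M_1$, $M_2$ and $w$ as in Section~\ref{sec:BF}, the complex $\Delta_w(M_1,M_2)$ is shellable. Its facets are the sets $X_B\cup\sigma(B)$, for $B$ a basis of $D$, and it has a shelling with restriction sets $X_B\setminus\sigma(B)$.
\end{theorem}

\begin{proof}
Each circuit of $D$ lies in one connected component, and restricting $M_1$ and $M_2$ to a subset restricts $D$ to that subset. So $\Delta_w=\Delta_w(M_1,M_2)$ is the join of the complexes of the components. The lexicographic product of shellings is a shelling of the join, whose restriction sets are the unions of those of the factors. Signatures are also computed one component at a time. We may therefore assume that $D$ is connected. If $n=1$, then $\Delta_w$ is a vertex or an edge and the claim is clear. So let $n\ge2$.

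\smallskip
\noindent\textbf{Fact 1.} \emph{The rank of $D$ is $f([n])-1$.}

Let $B$ be a basis, and call a non-empty set $I\subseteq B$ \emph{tight} if $f(I)=|I|+1$. By submodularity, the union of two intersecting tight sets is tight. For $e\notin B$ and $C=C(e,B)$, we have $|C|\le f(C-e)\le f(C)=|C|$. Thus $C-e$ is tight, and it spans $e$ in both $M_1$ and $M_2$. Since $D$ is connected, the sets $C(e,B)-e$ form a connected hypergraph covering $B$ \cite[Section~4.3]{Oxl}. So $B$ is tight, and $f([n])=f(B)=|B|+1$.

\smallskip

Place $M_1$ on $x_{[n]}$ and $M_2$ on $y_{[n]}$, and take the blocks $X_e=\{x_e,y_e\}$. Let $\nu(S)=-\sum_{v\in S}w(v)$ on the bases of $M_1\oplus M_2$. After a small change of $w$, which does not affect the colorings $S_C$, we may assume that $\nu$ is generic. The polymatroid $P$ has rank function $f$. By~\eqref{eq:trimmed} and Fact~1, the points of $P^-$ are the indicator vectors of the bases of $D$.

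\smallskip
\noindent\textbf{Fact 2.} \emph{For $e\notin B$ and $C=C(e,B)$, we have $S(\one_{B+e})\cap X_C=S_C$.}

The left side is a coloring of $C$. All colorings of $C$ are bases of the restriction of $M_1\oplus M_2$ to $X_C$. Hence replacing this coloring by $S_C$ gives another basis of type $\one_{B+e}$, and the fact follows from optimality.

\smallskip

By Fact~2, we have $F(\one_B)=X_B\cup\sigma(B)$. If $b\in B$ is passive and $j$ is as in Definition~\ref{def:signature}, then $F_b(\one_{B-b+j})=S_b(\one_{B+j})=\sigma(B)\cap X_b$. So $R(\one_B)=X_B\setminus\sigma(B)$. In view of Theorem~\ref{thm:main}, it remains to prove the following.

\smallskip
\noindent\textbf{Fact 3.} \emph{We have $\Sigma_\nu=\Delta_w$.}

Label $x_e$ by $0$ and $y_e$ by $1$. Then $\Gamma$ consists of the sets $x_I\cup y_J$ with $J$ independent in $D$. Let $C$ be a circuit. Exactly one set of type $\one_C$ is missing from $\Gamma$, so exactly one is missing from $\Sigma_\nu$, by Theorem~\ref{thm:main}(3). A set $\tau\ne X_C\setminus S_C$ of this type agrees with $S_C$ in some block $e\in C$. If $B$ is a basis containing $C-e$, then $\tau\subseteq X_B\cup\sigma(B)$, so $\tau\in\Sigma_\nu$. The missing set is therefore $X_C\setminus S_C$. This proves $\Sigma_\nu\subseteq\Delta_w$.

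For the reverse inclusion we compare Hilbert series of Stanley--Reisner rings. The quotient of $\CC[\Delta_w]$ by the $n$ linear forms $x_e-y_e$ is the Stanley--Reisner ring of the independence complex of $D$. Let $H(t)$ be its Hilbert series. Homogeneous lifts of a basis of this quotient generate $\CC[\Delta_w]$ as a module over the polynomial ring in these forms. So the Hilbert series of $\CC[\Delta_w]$ is at most $H(t)/(1-t)^n$, coefficient by coefficient. The latter is the Hilbert series of $\CC[\Gamma]$, and hence of $\CC[\Sigma_\nu]$. Thus the surjection $\CC[\Delta_w]\to\CC[\Sigma_\nu]$ is an isomorphism.
\end{proof}

\section{Formula for the $\omega$-invariant}\label{sec:omega}

For $J\subseteq[n]$, let $\tau_J=x_{[n]\setminus J}\cup y_J$. If a basis $B$ of $D$ contains no active element, then its signature is $\tau_J$ for a unique set $J$, which we denote by $J(B)$.

\begin{corollary}\label{cor:links}
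Every link in $\Delta_w(M_1,M_2)$ is homotopy equivalent to a wedge of spheres of its own dimension. In particular, the complex is Cohen--Macaulay over $\Z$. If $\tau_J$ is a face, then its link has one sphere, of dimension $\rk(D)-1$, for each basis $B$ of $D$ with no active element and with $J(B)=J$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:BF} with the facts on shellings in Section~\ref{sec:BF}. A basis $B$ contributes a sphere to the link of $\tau_J$ exactly when $\sigma(B)\subseteq\tau_J\subseteq X_B\cup\sigma(B)$. Since $\sigma(B)$ meets every block, this means $\sigma(B)=\tau_J$.
\end{proof}

We now recall two identities from \cite[Sections~1.3 and~1.4]{BF}. Let $[\mathcal Q_M]$ be the tautological quotient class~\cite{BEST} of a matroid $M$ on the permutohedral variety. First, for $0\le i\le n$,
\begin{equation}\label{eq:BF}
(-1)^{\rk(D)}\chi\Big(\textstyle\bigwedge^i[\mathcal Q_{M_1}^\vee]\cdot\bigwedge^{n-i}[\mathcal Q_{M_2}^\vee]\Big)
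=\displaystyle\sum_{|J|=i}\dim\widetilde H_{\rk(D)-1}(\link(\tau_J);\CC),
\end{equation}
where non-faces contribute zero. Second, let $M$ be connected of rank $r$ on $n\ge2$ elements, and let $\omega(M)$ be the coefficient of $t^r$ in $g_M(t)$. If $D(M,M)$ has rank less than $2r-1$, then $\omega(M)=0$. Otherwise its rank is $2r-1$, and $\omega(M)$ is the right side of~\eqref{eq:BF} for $M_1=M_2=M$ and $i=r$.

Substituting Corollary~\ref{cor:links} into these identities gives the following.

\begin{theorem}\label{thm:omega}
The left side of~\eqref{eq:BF} is the number of bases $B$ of $D(M_1,M_2)$ with no active element and with $|J(B)|=i$. In particular, if $M$ is connected of rank $r$ on $n\ge2$ elements and $D(M,M)$ has rank $2r-1$, then
$$\omega(M)=\#\{\,B\text{ basis of }D(M,M)\mid B\text{ has no active element and }|J(B)|=r\,\}.$$
These counts depend neither on $w$ nor on the order of the ground set.
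\end{theorem}

Since $\omega$ is multiplicative under direct sums, the connected case determines it in general. Whether a given set $B$ is counted can be decided in polynomial time from a rank oracle for $M$, using matroid union and weighted matroid intersection~\cite{Sch}.

\begin{example}
Let $M=U_{2,n}$ with $n\ge4$, so that $D(M,M)=U_{3,n}$. Take $w(x_e)=e$ and $w(y_e)=0$. In each circuit the two largest elements receive the color $y$. The bases with no active element are the triples $B$ avoiding $1$. For such a triple, $J(B)$ consists of the two largest elements of $B$, together with all $e\notin B$ which exceed the middle element of $B$. So $|J(B)|=2$ exactly when $B=\{i,n-1,n\}$ with $2\le i\le n-2$. This gives $\omega(U_{2,n})=n-3$, in agreement with~\cite{Sp2}.
\end{example}

\section{Concluding remarks and questions}\label{sec:conclusion}

\subsection{The other coefficients of $g_M(t)$}
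Theorem~\ref{thm:omega} concerns only the top coefficient. The linear coefficient is Crapo's $\beta$ invariant, which also counts bases with prescribed activities. Is there a formula of this kind for all of $g_M(t)$?

\subsection{Multiplicity-free varieties}
The counting argument of Section~\ref{sec:proof} uses only the types of the facets and Corollary~\ref{cor:order}. Does an analogue of that corollary hold for every monomial Gr\"obner degeneration of a multiplicity-free subvariety of a product of projective spaces? For these degenerations, it would strengthen Brion's Cohen--Macaulay theorem~\cite{Bri} to shellability.

\subsection{External activities}
The $h$-polynomial of $\Sigma_\nu$ records only the internal activities of $P^-$. Can the full polymatroid Tutte polynomial~\cite{BKP} of $P^-$ be read off from the shelling in a natural way?

\begin{thebibliography}{99}

\bibitem{AB} F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. 43 (2016).

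\bibitem{ACS} F.~Ardila, F.~Castillo and J.~A.~Samper, \emph{The topology of the external activity complex of a matroid}, Electron. J. Combin. 23 (2016).

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem{BF} A.~Berget and A.~Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem{BM} A.~Berget and D.~Morales, \emph{The augmented external activity complex of a matroid}, preprint.

\bibitem{BKP} O.~Bernardi, T.~K\'alm\'an and A.~Postnikov, \emph{Universal Tutte polynomial}, arXiv:2004.00683.

\bibitem{Bjo} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge Univ. Press, 1992.

\bibitem{Bri} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003).

\bibitem{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992).

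\bibitem{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, preprint, 2025.

\bibitem{FSS} A.~Fink, K.~Shaw and D.~Speyer, \emph{The omega invariant of a matroid}, preprint, 2024.

\bibitem{Fra} P.~Frankl, \emph{The shifting technique in extremal set theory}, in: Surveys in Combinatorics 1987, Cambridge Univ. Press.

\bibitem{GL} E.~Gioan and M.~Las Vergnas, \emph{The active bijection in graphs, hyperplane arrangements, and oriented matroids, 1}, European J. Combin. 30 (2009).

\bibitem{HM} H.~Hirai and K.~Murota, \emph{M-convex functions and tree metrics}, Japan J. Indust. Appl. Math. 21 (2004).

\bibitem{Kalai} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A 49 (1988).

\bibitem{Kal} T.~K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. 244 (2013).

\bibitem{KP} T.~K\'alm\'an and A.~Postnikov, \emph{Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs}, Proc. London Math. Soc. 114 (2017).

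\bibitem{Mur} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Oxl} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford Univ. Press, 2011.

\bibitem{Pos} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Sp1} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008).

\bibitem{Sp2} D.~Speyer, \emph{A matroid invariant via the $K$-theory of the Grassmannian}, Adv. Math. 221 (2009).

\end{thebibliography}

\end{document}
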